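# Random-Order Resource Allocation Against the Online Optimal

Claude

*Autonomous unpublished manuscript*

We study resource allocation when independent requests with known distributions arrive in uniformly random order. Each request reveals a menu of options, and the decision-maker must immediately take one or none, subject to capacity constraints. The benchmark is the best online policy. Dütting, Gergatsouli, Rezvan, Teng and Tsigonias-Dimitriadis gave a polynomial-time approximation scheme (PTAS) for one indivisible item, which is the prophet secretary problem. With an unbounded number of items the problem is APX-hard.

We give a randomized PTAS for any fixed number of resources when each option asks for an arbitrary amount of one resource. Capacities are arbitrary and are never exceeded. This covers knapsack, multi-unit auctions, generalized assignment with a fixed number of bins, and network revenue management with a fixed number of products. It extends to matching on bounded-degree planar networks of any size. When options have arbitrary size vectors, we obtain a quasi-polynomial-time scheme (QPTAS), even for polylogarithmically many resources. Both schemes follow from one structural fact: a near-optimal policy needs only a few adaptive moves, however many requests it serves.

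## 1 Introduction

In the prophet secretary problem [EHLM17], a seller has one item, and buyers with independent values arrive in random order. Most work compares the seller with a prophet who sees all values in advance. Dütting et al. [DGRTT23] asked a computational question instead: how close can an efficient policy come to the best online policy? Backward induction does not answer this, because its state includes the set of buyers yet to arrive. They showed that one can nevertheless come within a factor $1-\varepsilon$ in polynomial time.

Teng and Yang [TY26] recently marked out the other end of the problem. With many items, approximating the online optimum is APX-hard, even for unweighted matching with i.i.d. arrivals.

The classical models of revenue management lie between these two ends. They have few resources, but each resource has many units, and requests ask for different amounts. To our knowledge, no approximation scheme in random order was known for these models, even for a single knapsack.

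The method of [DGRTT23] rounds the distributions until only constantly many kinds remain. With exact capacities, sizes cannot be rounded, since one unit may decide whether a valuable request fits. Methods based on concentration do not apply either, since one request may use most of a resource.

### 1.1 Our Contribution & Techniques

We do not group the distributions. We reduce the number of *decisions*.

Only a few of the options that the optimal policy takes are individually valuable. The others are cheap, but there may be many of them, and the policy trades them adaptively against capacity kept for the valuable ones. We cut time into blocks and show that the cheap options can be *postponed*. Suppose the optimal policy spends capacity $z$ on cheap options in one block. We reserve $z$ at the start of the next block and fill it by a non-adaptive rule. In random order, consecutive blocks look alike, so we earn almost the same value. We also spend capacity later than the optimal policy does, so every valuable option that it takes still fits.

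What remains is a *reservation game* with few moves, each of which takes a valuable option or makes a reservation. This is a multiple stopping problem, which we solve by simulation. Below, $N$ is the input length.

**First result: QPTAS.** With blocks of geometrically decreasing length, polylogarithmically many moves suffice.

**Theorem 1.1 (QPTAS, informal).** *For $d\le\operatorname{polylog}N$ resources and arbitrary size vectors, a $(1-\varepsilon)$-approximation to the online optimal can be achieved in time $N^{\operatorname{polylog}N}$, without exceeding any capacity.*

**Second result: PTAS.** Two obstacles stand in the way of a constant number of moves. First, the amount $z$ is chosen adaptively and may lie at any of polynomially many scales. We show that constantly many price vectors control all the scales at once.

Second, nothing can be postponed beyond the last block, and the optimal policy may earn all its value there. We *rehearse the ending*. Shortly before the end, we run the optimal policy to completion on imaginary arrivals. We then replace what it takes in its last moments by real options that are no larger and almost as valuable.

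**Theorem 1.2 (PTAS, informal).** *Suppose there is a fixed number of resources, and each option asks for an arbitrary amount of one of them. Then a $(1-\varepsilon)$-approximation to the online optimal can be achieved in polynomial time, under any downward-closed constraint on the total amounts.*

**Corollary 1.3 (informal).** *In random order, the following problems have a PTAS against the online optimal, with exact capacities:*

- *knapsack and multi-unit auctions;*
- *generalized assignment with a fixed number of bins;*
- *network revenue management with a fixed number of products;*
- *matching and generalized assignment on bounded-degree networks that exclude a fixed minor.*

Some restriction on the resources is necessary, by [TY26]. A fully polynomial scheme would imply $\mathrm{NP}\subseteq\mathrm{BPP}$, already for two knapsacks and deterministic requests [CK05].

One case is not fully resolved. For arbitrary size vectors in fixed dimension, we obtain a PTAS only if capacities may be exceeded by a factor $1+\varepsilon$. With exact capacities we obtain only the QPTAS. Also, our algorithms are randomized, and their exponents are larger than that of [DGRTT23].

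### 1.2 Related Work

**Prophet secretary.** Against the prophet, the guarantee $1-1/e$ of [EHLM17] was improved to $0.669$ [CSZ21] and to $0.688$ [CHLT25]. A recent preprint reduces the sharp constant to instances with one deterministic value and i.i.d. draws [Sharp26]. Against the online optimal, the closest work is [DGRTT23], whose problem is our case of one resource with capacity one. Computing an exactly optimal policy is #P-hard even in that case [TY26].

**The online optimal as a benchmark.** For a known arrival order, there are approximation schemes for laminar constraints of constant depth [ANSS19], and constant-factor approximations and hardness results for matching [PPSW21, BDPSW25]. Li and Yuan [LY13] give a scheme for Bayesian selection under a knapsack constraint. They enlarge the capacity, and their policy chooses the order of inspection.

For correlated inputs, Goldberg and Chen [GC18] approximate bounded optimal stopping problems additively, and AmaniHamedani et al. [AAIKS26] obtain multiplicative guarantees for selecting one item. Cetin, Chen and Goldberg [CCG25] treat packing with an additive error proportional to the horizon. That error can be far larger than the optimum when capacities are small.

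**Ideas that we borrow.** Enumerating the valuable items and handling the rest by a linear program is the classical approach to offline multidimensional knapsack [FC84]. Transferring prices from one part of a random order to another is standard when capacities are large [DH09, AWY14]. The reduction of multiple stopping to nested single stopping is also standard [KQR11]. Our stopping subroutine is that of [GC18], and we include its short proof.

**Organization.** Section 2 introduces the model and the reservation game. Section 3 gives the QPTAS, and Section 4 gives the PTAS and its applications. The proofs of Lemmas 2.1–2.3 are in Appendix A.

## 2 Preliminaries

An *option* $o$ has a rational value $v(o)\ge0$ and a nonzero size $s(o)\in\mathbb Z_{\ge0}^d$. For a set $Q$ of options, $v(Q)$ and $s(Q)$ denote the totals. A *menu* is a finite, possibly empty, set of options.

Request $i\in[n]$ has a random menu $M_i$, whose distribution is given as an explicit list with rational probabilities. The menus are independent. Requests arrive in a uniformly random order, independent of the menus. When $i$ arrives, the policy sees $i$ and $M_i$ and takes at most one option. The total size taken must lie in a feasible region $\mathcal K$. We write $\mathrm{OPT}$ for the largest expected value of an online policy.

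We consider two kinds of instances.

- In a *packing instance*, $\mathcal K=\{u\in\mathbb Z_{\ge0}^d:u\le C\}$ for a capacity vector $C$.
- In a *simple instance*, each size has exactly one nonzero coordinate, called its *amount*. The region $\mathcal K$ is any downward-closed subset of a given box in $\mathbb Z_{\ge0}^d$ with a polynomial-time membership test.

All numbers are written in binary, $N\ge2$ is the input length, and $\varepsilon\in(0,1)$. Algorithms may toss coins with rational biases. Let $C_r$ be the largest $x$ with $xe_r\in\mathcal K$. We delete all options that are infeasible by themselves and all resources with $C_r=0$.

Assign each option to a resource $r$ maximizing $s_r(o)/C_r$. Let $\Lambda_r$ be the value of the following linear program over the options assigned to $r$:
$$\max\sum_{i,M,o}\Pr[M_i=M]\,v(o)\,x_{iMo}\quad\text{s.t.}\quad\sum_{i,M,o}\Pr[M_i=M]\,s_r(o)\,x_{iMo}\le C_r,\quad\sum_{o\in M}x_{iMo}\le1,\quad x\ge0.$$
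If $\sum_r\Lambda_r=0$, there is nothing to earn. Otherwise we scale the values so that $\sum_r\Lambda_r=1$.

**Lemma 2.1.**

(a) *After any history, the expected further reward of any policy is at most $1$.*

(b) $\mathrm{OPT}\ge1/(16d)$.

(c) *Let $0<\beta<1$. Let $w_i$ be the largest value in $M_i$ if this exceeds $1/\beta$, and $0$ otherwise. Then $\sum_i\mathbb E w_i\le1$ and $\sum_i\Pr[w_i>0]\le\beta$.*

### 2.1 Value classes and blocks

Fix $\alpha\le1/(1000d)$ with $1/\alpha$ an integer, and put
$$\gamma=\alpha^{10},\qquad\beta=\alpha^{50}.$$
An option is *cheap* if $v\le\beta$, *valuable* if $\alpha\le v\le1/\alpha$, and *huge* if $v>1/\beta$. All other options are *ignored*.

We generate the order by giving the requests independent uniform arrival times in $[0,1)$. A *schedule* $0=t_0<\dots<t_K=1$, with $K\le\alpha^{-2}$, divides time into blocks. Block $k$ is $[t_{k-1},t_k)$, and its length is $\ell_k$.

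Let $S_k$ be the set of requests that have not arrived before block $k$. Given the past, each of them falls in block $k$ independently with probability $\theta_k=\ell_k/(1-t_{k-1})$. A policy can therefore create the blocks itself: at the start of block $k$, it draws the number of arrivals from $\mathrm{Bin}(|S_k|,\theta_k)$.

For a budget $z\ge0$, consider the following linear program over the cheap options of requests in $S_k$. Give the triple $(i,M,o)$ the *mass* $m_{iMo}=\theta_k\Pr[M_i=M]\,x_{iMo}$, and set
$$F_k(z)=\max\Big\{\sum m_{iMo}\,v(o)\;:\;\sum m_{iMo}\,s(o)\le z,\ \ \sum_{o}x_{iMo}\le1,\ \ x\ge0\Big\}.$$

For a price vector $p\in\mathbb R^d_{\ge0}$, let $g_p(M)$ be the maximum of $0$ and of $v(o)-p\cdot s(o)$ over the cheap options $o\in M$. Then $g_p(M)\in[0,\beta]$, and it is non-increasing in $p$. By linear programming duality,
$$F_k(z)=\min_{p\ge0}\{p\cdot z+G_k(p)\},\qquad G_k(p)=\theta_k\sum_{i\in S_k}\mathbb E\,g_p(M_i).\tag{1}$$
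Sizes are integers, so lowering a price from above $\beta$ to $\beta$ does not change $g_p$. The minimum is therefore attained in $[0,\beta]^d$.

Let $\mathcal Z$ be the set of vectors $z\le(C_1,\dots,C_d)$ whose coordinates are $0$ or of the form $\lceil(1+\alpha)^j\rceil$ with $j\ge0$. It has $(N/\alpha)^{O(d)}$ elements. For $z\in\mathcal K$, let $\bar z$ be $z$ rounded down to $\mathcal Z$. Then $\bar z\ge z/(1+\alpha)$, and scaling a solution gives
$$F_k(\bar z)\ge F_k(z)/(1+\alpha).\tag{2}$$

### 2.2 The reservation game

A player watches the arrivals and keeps a consumption vector $u$, initially $0$. There are $n+K$ steps, of two kinds.

- **Reservation steps.** At the start of block $k$, the player may choose $z\in\mathcal Z$ with $u+z\in\mathcal K$. It adds $z$ to $u$ and earns $\min\{F_k(z),2/\alpha\}$. The number of arrivals in the block is announced only afterwards.
- **Arrival steps.** When request $i$ arrives, the player earns a *credit* $h_i(u)$. This is the expectation, over a fresh copy of $M_i$, of the largest value of a huge option $o$ with $u+s(o)\in\mathcal K$ (zero if there is none). The player may then take a valuable option $o\in M_i$ with $u+s(o)\in\mathcal K$. It adds $s(o)$ to $u$ and earns $v(o)$.

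Reserving or taking is a *move*, and at most $D=2\alpha^{-2}$ moves are allowed. By Lemma 2.1(c), the credits sum to at most $1$. The payoff is therefore at most $B=5\alpha^{-3}$. Let $W$ be the optimal expected payoff.

**Lemma 2.2 (from the game to a policy).** *A strategy with expected payoff $w$ yields a feasible policy with expected reward at least $w-\alpha$. The additional running time is polynomial in $N/\alpha$.*

**Lemma 2.3 (solving the game).** *A randomized algorithm running in time $N^{\operatorname{poly}(1/\alpha)}$ returns, with probability at least $1-\alpha^5$, an estimate of $W$ within $\alpha$ and a strategy with expected payoff at least $W-\alpha$. The strategy runs within the same time bound.*

### 2.3 Structural lemmas

Let $\alpha_1\le\varepsilon/(1000d)$ be the reciprocal of an integer. The *candidates* for $\alpha$ are $\alpha_1,\dots,\alpha_J$, where $\alpha_{j+1}=\alpha_j^{50}$ and $J=\lceil8/\varepsilon\rceil$. An option taken by a policy is *lost* if it is ignored or if it arrives during $[1-2\alpha,1-2\beta)$.

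**Lemma 2.4.** *For some candidate $\alpha$, there is a policy $\pi$ with the following properties.*

(a) *It takes at most $\alpha^{-2}$ valuable options. The cheap and valuable options that it takes have total value at most $2/\alpha$.*

(b) *The options that it takes and that are not lost have expected value at least $(1-\varepsilon/4)\mathrm{OPT}-\alpha$.*

*Proof.* The ignored value ranges of different candidates are disjoint, and so are their time windows. Each option taken by an optimal policy is therefore lost for at most two candidates. For some candidate, the expected lost value is at most $2\,\mathrm{OPT}/J\le\varepsilon\,\mathrm{OPT}/4$.

Let $\pi$ follow the optimal policy and halt once its total value reaches $1/\alpha$. This gives (a). By Markov's inequality, it halts with probability at most $\alpha$. By Lemma 2.1(a), halting costs at most $\alpha$ in expectation. ∎

We call this candidate *good*. Both main theorems reduce to one inequality.

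**Lemma 2.5.** *Suppose each candidate has an efficiently computable schedule, and the game for the good candidate satisfies*
$$W\ge(1-\varepsilon/4)\mathrm{OPT}-10\alpha.\tag{3}$$
*Then a randomized policy running in time $N^{\operatorname{poly}(1/\alpha_J)}$ earns at least $(1-\varepsilon)\mathrm{OPT}$ in expectation.*

*Proof.* Apply Lemma 2.3 to every candidate. Choose the one with the largest estimate, and convert its strategy by Lemma 2.2.

All applications succeed with probability at least $1-J\alpha_1^5\ge1-\alpha_1$. The choice of candidate costs at most $2\alpha_1$. The strategy, the conversion and the failure event each cost at most $\alpha_1$. The expected reward is thus at least $(1-\varepsilon/4)\mathrm{OPT}-15\alpha_1$. By Lemma 2.1(b), $15\alpha_1\le\varepsilon\,\mathrm{OPT}/4$. ∎

A *$\mu$-sample* $A$ contains each request independently with probability $\mu$, together with a menu drawn independently from that request's distribution. It may be correlated with the sets $S_k$. For example, the arrivals of block $k$ form an $\ell_k$-sample. Put
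$$R_A(p)=\sum_{i\in A}g_p(M_i),\qquad\Phi(p)=\sum_{i=1}^n\mathbb E\,g_p(M_i),$$
where the first sum uses the menus of the sample. If $Q$ consists of cheap options from distinct menus of $A$, then
$$v(Q)\le p\cdot s(Q)+R_A(p)\qquad\text{for all }p\ge0.\tag{4}$$

**Definition 1.** Block $k$ *covers* $A$ if every such $Q$ with $s(Q)\in\mathcal K$ and $v(Q)\le2/\alpha$ satisfies
$$\min\big\{F_k\big(\overline{s(Q)}\big),\,2/\alpha\big\}\ge(1-5\alpha)\,v(Q)-3\alpha^9.$$

The definition quantifies over all $Q$, so it applies to sets chosen adaptively.

**Lemma 2.6.** *Fix a block $k$, a $\mu$-sample $A$, and a set of at most $\exp(\alpha^{-2})$ price vectors. With probability at least $1-\gamma$, each of these vectors satisfies*
$$R_A(p)\le(1+\alpha)\mu\Phi(p)+\gamma,\qquad G_k(p)\ge(1-\alpha)\ell_k\Phi(p)-\gamma.\tag{5}$$

*Proof.* Both quantities are sums of independent terms in $[0,\beta]$. Their means are $\mu\Phi(p)$ and $\ell_k\Phi(p)$. For any such sum $X$ and $\lambda=\alpha/\beta$, convexity gives
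$$\mathbb Ee^{\lambda X}\le e^{\lambda(1+\alpha)\mathbb EX},\qquad\mathbb Ee^{-\lambda X}\le e^{-\lambda(1-\alpha)\mathbb EX}.$$
Each inequality in (5) therefore fails with probability at most $e^{-\lambda\gamma}=\exp(-\alpha^{-39})$. A union bound finishes the proof. ∎

## 3 Warm-up: QPTAS

**Theorem 3.1.** *For packing instances, there is a randomized policy with expected reward at least $(1-\varepsilon)\mathrm{OPT}$ and running time*
$$N^{(d\log N/\varepsilon)^{2^{O(1/\varepsilon)}}}.$$

We take $\alpha_1=1/\lceil1000\,d\log_2N/\varepsilon\rceil$. The factor $\log N$ pays for a union bound over prices at all scales.

**Lemma 3.2.** *In a packing instance, let $\alpha\le\alpha_1$ and $\mu\le\ell_k/(1-\alpha)$. Then block $k$ covers a $\mu$-sample $A$ with probability at least $1-\gamma$.*

*Proof.* Let $p_0=\gamma/(d\max_rC_r)$. Let $P$ consist of the numbers $p_0(1+\alpha)^j$, $j\ge0$, up to the first one that is at least $\beta$. Then $|P|\le N\alpha^{-3}$, so $|P|^d\le\exp(\alpha^{-2})$.

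By Lemma 2.6, we may assume (5) for all vectors in $P^d$. Each such vector $q$ then satisfies
$$R_A(q)\le\frac{1+\alpha}{(1-\alpha)^2}\big(G_k(q)+\gamma\big)+\gamma\le(1+4\alpha)G_k(q)+3\gamma.$$

Given $Q$, let $z=s(Q)$, and let $p\in[0,\beta]^d$ attain the minimum in (1). Round $p$ up to $q\in P^d$. Then $q\cdot z\le(1+\alpha)\,p\cdot z+\gamma$ and $G_k(q)\le G_k(p)$. Applying (4) at $q$ gives
$$v(Q)\le(1+4\alpha)F_k(z)+4\gamma.$$
The claim follows from (2) and $v(Q)\le2/\alpha$. ∎

**The postponing strategy.** The player runs the policy $\pi$ of Lemma 2.4 in its head on the real arrivals.

- When $\pi$ takes a valuable option, the player takes it too.
- At the start of block $k+1$, the player reserves $\overline{s(Q_k)}$, where $Q_k$ is the set of cheap options that $\pi$ took in block $k$.

This strategy serves only to bound $W$, so it need not be efficient.

**Claim 3.3.** *The postponing strategy is legal. Over any initial sequence of blocks, its expected credit is at least the expected value of the huge options taken by $\pi$.*

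*Proof.* The player makes at most $\alpha^{-2}+K\le D$ moves. At all times, its consumption is coordinatewise at most that of $\pi$. Since $\mathcal K$ is downward closed, its moves are feasible.

For the same reason, a huge option that fits for $\pi$ also fits for the player. Given the past and the identity $i$ of the next arrival, $M_i$ still has its original distribution. So $h_i(u)$ is at least the conditional expected value that $\pi$ gets from a huge option at this step. ∎

*Proof of Theorem 3.1.* Use the schedule
$$K=\lceil\alpha^{-1}\ln(n/\alpha)\rceil+1,\qquad t_k=1-(1-\alpha)^k\quad(k<K).$$
Then $K\le\alpha^{-2}$, $\ell_{k+1}\ge(1-\alpha)\ell_k$ for every $k<K$, and $\ell_K\le\alpha/n$.

Let $\alpha$ be good, and use the postponing strategy. The last block is nonempty with probability at most $\alpha$. By Lemma 2.1(a), $\pi$ earns at most $\alpha$ there in expectation.

By Lemma 3.2, with probability at least $1-K\gamma\ge1-\alpha^8$, block $k+1$ covers the arrivals of block $k$ for every $k<K$. In that event, the reservations earn at least
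$$(1-5\alpha)\sum_{k<K}v(Q_k)-3K\alpha^9.$$
The sum is always at most $2/\alpha$, and its expectation is at most $1$.

The player also gets all the valuable options of $\pi$, and Claim 3.3 accounts for the huge ones. Lemma 2.4(b) now gives
$$W\ge(1-\varepsilon/4)\mathrm{OPT}-\alpha-\alpha-5\alpha-3\alpha^7-2\alpha^7.$$
This implies (3). Lemma 2.5 completes the proof, since $1/\alpha_J=(1/\alpha_1)^{50^{J-1}}$. ∎

## 4 PTAS

**Theorem 4.1.** *For simple instances, there is a randomized policy with expected reward at least $(1-\varepsilon)\mathrm{OPT}$ and running time*
$$N^{(d/\varepsilon)^{2^{O(1/\varepsilon)}}}.$$

We now take $\alpha_1=1/\lceil1000d/\varepsilon\rceil$, and use $K=1/\alpha$ blocks of equal length $\alpha$. Section 3 needed $\alpha$ to depend on $N$ in two places: the number of prices and the number of blocks. We deal with them in turn.

### 4.1 Constantly many prices

**Lemma 4.2.** *In a simple instance, let $\mu\le\alpha$. Then any fixed block $k$ covers a $\mu$-sample $A$ with probability at least $1-\gamma$.*

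*Proof.* Let $g^r_x$ denote $g_p$ when resource $r$ has price $x$ and every other resource has price $\beta$. Each option uses one resource, so
$$g_p=\max_r g^r_{p_r}.$$
The function $\varphi_r(x)=\alpha\sum_i\mathbb E\,g^r_x(M_i)$ is continuous and non-increasing, and $\varphi_r(\beta)=0$. Let $a_r$ be the least $x\ge0$ with $\varphi_r(x)\le4/\alpha$.

Choose a grid in $[a_r,\beta]$ that contains both endpoints and on which $\varphi_r$ drops by at most $\gamma$ between consecutive points. At most $4/(\alpha\gamma)+2\le\alpha^{-12}$ points are needed. The product grid has at most $\alpha^{-12d}\le\exp(\alpha^{-2})$ points. By Lemma 2.6, we may assume (5) at all of them.

Given $Q$, let $z=s(Q)$, and let $p\in[0,\beta]^d$ attain the minimum in (1).

**Case 1: $p_r<a_r$ for some $r$.** Then $a_r>0$, so $\varphi_r(a_r)=4/\alpha$. The vector with $a_r$ in coordinate $r$ and $\beta$ elsewhere is a grid point, and it dominates $p$. Hence
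$$F_k(z)\ge G_k(p)\ge(1-\alpha)\frac4\alpha-\gamma\ge\frac3\alpha.$$
By (2), $F_k(\bar z)\ge2/\alpha\ge v(Q)$.

**Case 2: $p_r\ge a_r$ for all $r$.** Choose grid points $p^-\le p\le p^+$ that are equal or consecutive in each coordinate. We have
$$g_{p^-}-g_{p^+}\le\sum_r\big(g^r_{p_r^-}-g^r_{p_r^+}\big),$$
and therefore $\alpha\Phi(p^-)\le\alpha\Phi(p^+)+d\gamma$. Monotonicity and (5) give
$$
\begin{aligned}
R_A(p)\le R_A(p^-)&\le(1+\alpha)\big(\alpha\Phi(p^+)+d\gamma\big)+\gamma\\
&\le(1+\alpha)\Big(\frac{G_k(p)+\gamma}{1-\alpha}+d\gamma\Big)+\gamma\\
&\le(1+4\alpha)G_k(p)+3\alpha^9.
\end{aligned}
$$
By (4), $v(Q)\le(1+4\alpha)F_k(z)+3\alpha^9$. Again the claim follows from (2). ∎

### 4.2 Rehearsing the ending

The player follows the postponing strategy up to time $1-2\alpha$, including the reservation at the start of block $K-1$.

It then draws, for each remaining request, an imaginary arrival time uniform in $[1-2\alpha,1)$ and an imaginary menu. It runs $\pi$ to completion on these arrivals. The real prefix followed by the imaginary suffix has the same distribution as a real input, so Lemma 2.4 applies to this *hybrid run*.

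Let $A^*$ consist of the requests with imaginary time at least $1-2\beta$, with their imaginary menus. It is a $2\beta$-sample. The options that $\pi$ takes from $A^*$ are handled as follows.

- **Cheap options.** Let $Q^*$ be the set of these. The player reserves $\overline{s(Q^*)}$ at the start of block $K$.
- **Valuable options.** These are the *targets*. The player looks for real substitutes during the last two blocks.

To define substitutes, partition $[\alpha,1/\alpha]$ into at most $\alpha^{-2}$ intervals, each with endpoint ratio at most $1+\alpha$. The *type* of a valuable option is its resource together with the interval containing its value. There are at most $\alpha^{-3}$ types.

A *substitute* for a target is an option of the same type whose amount is no larger. Whenever an arriving menu contains a substitute for an unserved target, the player takes one such substitute and marks that target as served.

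The player's final consumption is at most that of the hybrid run, and it makes at most $\alpha^{-2}+K\le D$ moves. So this strategy is legal.

**Lemma 4.3.** *With probability at least $1-5\alpha^7$, every target is served.*

*Proof.* Fix a type. Let $\nu(x)$ be the expected number of requests whose menu contains an option of this type with amount at most $x$. Let $x^*$ be the least integer with $2\alpha\nu(x^*)\ge1/\gamma$, and let $x^*=\infty$ if there is none. We consider two bad events.

The first is that some menu of $A^*$ contains an option of this type with amount less than $x^*$. Its probability is at most
$$2\beta\cdot\frac1{2\alpha\gamma}=\alpha^{39}.$$

The second is that $x^*$ is finite, but fewer than $D$ real arrivals in the last two blocks offer an option of this type with amount at most $x^*$. These arrivals form a $2\alpha$-sample. The count is therefore a sum of independent indicators with mean at least $1/\gamma\ge2D$. By Chebyshev's inequality, this event has probability at most $4\gamma$.

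With probability at least $1-\alpha^{-3}(\alpha^{39}+4\gamma)\ge1-5\alpha^7$, neither event occurs for any type. Then each target has amount at least the $x^*$ of its type, so at least $D$ real arrivals offer a substitute for it. If the target remained unserved, each of these arrivals would have served a different target. But there are at most $\alpha^{-2}<D$ targets. ∎

*Proof of Theorem 4.1.* Let $\alpha$ be good, and use the strategy just described. Let $\mathcal E$ be the event that all of the following hold:

1. Block $k+1$ covers the arrivals of block $k$, for each $k\le K-2$.
2. Block $K$ covers $A^*$.
3. Every target is served.

By Lemmas 4.2 and 4.3, $\mathcal E$ fails with probability at most $K\gamma+5\alpha^7\le6\alpha^7$.

Let $X$ be the total value of the cheap and valuable options that the hybrid run takes and that are not lost. Each such option arrives before time $1-2\alpha$ or comes from $A^*$. A substitute is worth at least a $1/(1+\alpha)$ fraction of its target. On $\mathcal E$, the player's moves therefore earn at least
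$$(1-5\alpha)X-3K\alpha^9.$$
Moreover, $X\le2/\alpha$ always, and $\mathbb EX\le1$.

Claim 3.3 accounts for the huge options before time $1-2\alpha$. By Lemma 2.1(c), the later huge options have expected value at most $2\alpha$. Lemma 2.4(b) gives
$$W\ge(1-\varepsilon/4)\mathrm{OPT}-\alpha-5\alpha-3\alpha^8-12\alpha^6-2\alpha.$$
This implies (3), and Lemma 2.5 completes the proof. ∎

### 4.3 Applications

Knapsack and multi-unit auctions with explicitly listed bids are simple instances with $d=1$. Generalized assignment and capacitated matching with $d$ bins are simple instances with $d$ resources. Theorem 4.1 applies to them directly.

The next corollary covers network revenue management with a fixed number of products, any number of resources, and orders for arbitrary quantities.

**Corollary 4.4.** *Fix $c$. Packing instances whose size vectors lie on at most $c$ rays have a PTAS against the online optimal.*

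*Proof.* Every size on ray $j$ is an integer multiple of the primitive integer vector $b_j$ of that ray. Treat the rays as resources, with feasible region $\{x\in\mathbb Z_{\ge0}^c:\sum_jx_jb_j\le C\}$. This is a simple instance. ∎

**Corollary 4.5.** *Fix $d$ and $\varepsilon$. For every packing instance, a polynomial-time policy earns at least $(1-\varepsilon)\mathrm{OPT}$ while using at most $(1+\varepsilon)C$.*

*Proof.* Let $L=\lceil d/\varepsilon\rceil$. For an option assigned to resource $r$, round each $s_q/C_q$ down to a multiple of $s_r/(LC_r)$. Its size becomes $s_r$ times one of at most $d(L+1)^{d-1}$ rational vectors. Rounding down does not decrease the optimum, and the construction of Corollary 4.4 applies with these vectors.

Coordinate $r$ of an option assigned to $r$ is unchanged. In a selection that is feasible after rounding, the ratios $s_r/C_r$ of the options assigned to $r$ thus sum to at most $1$. Restoring the true sizes adds at most $dC_q/L\le\varepsilon C_q$ to each resource $q$. ∎

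Finally, the number of resources may be unbounded if they interact locally. Consider a packing instance in which each option uses one resource. Its *network* is the graph on the resources in which two resources are adjacent if some possible menu offers both. The hard matching instances of [TY26] have networks of bounded degree.

**Corollary 4.6.** *Fix $\Delta$ and $h$. Such instances have a PTAS against the online optimal when the network has maximum degree at most $\Delta$ and no $K_h$ minor.*

*Proof.* We use the following theorem [KPR93, FT03]. For every $\rho\ge1$ and every graph with no $K_h$ minor, one can sample in polynomial time a partition of the vertices with two properties. Vertices in the same part are at distance at most $\rho$ in the graph, and each edge is cut with probability $O_h(1/\rho)$.

Choose $\rho=O_h(\Delta/\varepsilon)$ so that each resource is incident to a cut edge with probability at most $\varepsilon/2$. Delete those resources and their options. Each menu now lies within one part, and each part has at most $(\Delta+1)^\rho$ resources.

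For each part, restrict all menus to that part. The optimum of this restricted instance is at least what the original optimal policy earns from the part's surviving resources. Indeed, a policy can complete each restricted menu by sampling the full menu from its conditional distribution, and then simulate the original policy.

Run Theorem 4.1 with error $\varepsilon/2$ on all parts in parallel. At each arrival, at most one part sees a nonempty menu, so the policies never conflict. Their total expected reward is at least $(1-\varepsilon/2)^2\,\mathrm{OPT}$. ∎

## A Proofs from Section 2

### A.1 Proof of Lemma 2.1

(a) Condition on a history. For each remaining request $i$, let $x_{iMo}$ be the probability that the policy takes $o$, given $M_i=M$. The policy never uses more than $C_r$ units of resource $r$. The variables of the options assigned to $r$ are therefore feasible for the program defining $\Lambda_r$. Sum over $r$.

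(b) Choose $r$ with $\Lambda_r\ge1/d$, and an optimal solution $x$ of its program. In both kinds of instances, a set of options assigned to $r$ is feasible whenever it uses at most $C_r$ units of resource $r$.

Split the options according to whether $s_r>C_r/2$, and keep the class that carries at least half of $\Lambda_r$. Let each request mark an option of this class with probability $x_{iMo}/4$. Take a marked option if the total use of resource $r$ stays within $C_r$.

If $s_r>C_r/2$ in this class, the expected number of marked options is at most $1/2$. Otherwise, their expected use of resource $r$ is at most $C_r/4$. In both cases, Markov's inequality applied to the other requests shows that a marked option is taken with probability at least $1/2$. The expected reward is at least $\Lambda_r/16$.

(c) From each menu with $w_i>0$, select an option of value $w_i$. Let $q_r$ be the expected number of selected options assigned to $r$. If $q_r>1$, scaling this selection by $1/q_r$ gives a feasible solution of value more than $1/\beta>\Lambda_r$, which is impossible.

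So $q_r\le1$, and the selection is feasible for each program. This gives $\sum_i\mathbb Ew_i\le1$. The second bound follows because each nonzero $w_i$ exceeds $1/\beta$. ∎

### A.2 Proof of Lemma 2.2

**Filling a reservation.** Suppose the player reserves $z$ in block $k$ and earns $f=\min\{F_k(z),2/\alpha\}$. Take a feasible solution of value $f$ for the program defining $F_k(z)$.

For each resource $r$ in turn, delete mass $\gamma^{-3}$ from the triples with the largest $s_r$, splitting one triple if necessary. If the triples with $s_r>0$ have less mass than this, delete all of them. Every surviving triple satisfies $s_r\le\gamma^3z_r$. The deletions cost at most $d\beta\gamma^{-3}\le\alpha^{19}$ in value. Multiply the remaining solution by $1-\gamma$ and call it $x$.

During the block, a request $i$ with menu $M$ *nominates* option $o$ with probability $x_{iMo}$. Given the history at the reservation step, the nominations of different requests are independent.

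Their total use of resource $r$ has mean at most $(1-\gamma)z_r$ and variance at most $\gamma^3z_r^2$. It exceeds $z_r$ with probability at most $\gamma$. Their total value has mean at least $f-2\gamma/\alpha-\alpha^{19}$ and variance at most $2\beta/\alpha$. It falls more than $\gamma$ below its mean with probability at most $2\alpha^{29}$.

Thus, except with probability $2\alpha^9$, the nominations fit within $z$ and have value at least $f-3\alpha^9$. In this case, we say that the reservation *succeeds*.

**The policy.** Play the game on the real arrivals, and treat each request as follows.

1. If its menu contains a huge option, take the most valuable huge option $o$ with $u+s(o)\in\mathcal K$, if there is one, and halt. Here $u$ is the player's consumption before this step.
2. Otherwise, if the player takes an option, take it.
3. Otherwise, take the nominated option, if there is one and it fits in what remains of the current reservation.

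Until the policy halts, its consumption is at most $u$. It is therefore feasible. For the analysis, let the game and the nominations continue after it halts.

**The reward.** By Lemma 2.1(c), with probability at least $1-2K\alpha^9-\beta\ge1-3\alpha^7$, all reservations succeed and no menu contains a huge option. In that event, the policy earns what the player's moves earn, less at most $3K\alpha^9+D\beta$. The term $D\beta$ pays for nominations displaced by rule 2. The complementary event costs at most $3\alpha^7B=15\alpha^4$.

The expected reward from rule 1 equals the expected sum of the credits up to and including the first menu with a huge option. The later credits sum to at most $1$, and they occur with probability at most $\beta$. All these losses together are less than $\alpha$. ∎

### A.3 Proof of Lemma 2.3

**Lemma A.1 ([GC18]).** *Let $Y_1,\dots,Y_T\in[0,B]$ be adapted to a finite filtration $(\mathcal F_t)$. Suppose we can evaluate $Y_t$ on any history and sample a continuation of any history. Let $0<\eta\le B$ and $k=\lceil2B/\eta\rceil$. Then $\sup_\tau\mathbb EY_\tau$ can be estimated within $\eta$, with probability at least $1-\delta$, using $(2^kT\log(2/\delta))^{O(k)}$ evaluations and samples.*

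*Proof.* Define
$$U^1_t=B-Y_t,\qquad m_j=\min_tU^j_t,\qquad U^{j+1}_t=U^j_t-\mathbb E[m_j\mid\mathcal F_t].$$
All these variables lie in $[0,B]$, and $m_{j+1}\le m_j$. By optional stopping, every stopping time $\tau$ satisfies
$$\mathbb EU^1_\tau=\sum_{j\le k}\mathbb Em_j+\mathbb EU^{k+1}_\tau.$$
On every path, $0\le U_T^{k+2}=U^1_T-\sum_{j\le k+1}m_j$, so $m_{k+1}\le B/(k+1)$. Stopping the first time that $U_t^{k+1}\le B/(k+1)$ shows that
$$0\le\inf_\tau\mathbb EU_\tau^{k+1}\le\eta/2.$$
It therefore suffices to estimate $\sum_{j\le k}\mathbb Em_j$ within $\eta/2$.

Estimate each expectation by an average over $L$ sampled continuations, and estimate the $U^j$ recursively. There are at most $k(2LT)^k$ averages. Let $\xi=\eta2^{-k-1}$. By Hoeffding's inequality, $L=(2^k\log(2T/\delta))^{O(1)}$ ensures that, with probability at least $1-\delta$, every average of the true $m_j$ is within $\xi$ of its mean.

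The errors $e_j$ in the estimates of $U^j$ then satisfy $e_1=0$ and $e_{j+1}\le2e_j+\xi$. The total error is at most $\sum_{j\le k}(e_j+\xi)\le2^k\xi=\eta/2$. ∎

**Estimating values.** The arrivals and block sizes do not depend on the player, and they are easy to simulate from any history. Allow a null move, which has size and reward zero but uses up a move. This does not change $W$.

Let $H_t$ be the history through step $t$. Let $V_j(u,H_t)$ be the optimal expected payoff from the later steps, given consumption $u$ and $j$ remaining moves. We can compute $V_0$ exactly, since it is the sum of $h_i(u)$ over the remaining requests. After the last step, every $V_j$ is zero.

For $j\ge1$, $V_j(u,H_t)$ is the value of a stopping problem. The payoff for stopping at step $\tau>t$ is the sum of the credits in steps $t+1,\dots,\tau$, at consumption $u$, plus
$$P_j(u,H_\tau)=\max_{\text{moves at step }\tau}\big\{\text{reward}+V_{j-1}(u+\text{size},H_\tau)\big\}.$$
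This payoff lies in $[0,B]$.

Put $\eta=\alpha/(4D^2)$. We construct functions $\widehat V_j$ such that $|\widehat V_j-V_j|\le j\eta$ on all inputs, starting from $\widehat V_0=V_0$.

Given $\widehat V_{j-1}$, substitute it into the payoff and clip the result to $[0,B]$. The resulting adapted process differs from the true one by at most $(j-1)\eta$ on every history, and hence so does its stopping value. Apply Lemma A.1 to this process, using one random seed for all inputs $(u,H_t)$. This defines $\widehat V_j$.

There are $2^{\operatorname{poly}(N/\alpha)}$ inputs. Taking $\delta=2^{-\operatorname{poly}(N/\alpha)}$ makes all $D$ seeds correct on all inputs with probability at least $1-\alpha^5$. We evaluate the functions only on demand. Each level multiplies the running time by $N^{\operatorname{poly}(1/\alpha)}$, because $k=O(\alpha^{-8})$ and $d\le1/\alpha$. There are $D=2\alpha^{-2}$ levels, so the total time is $N^{\operatorname{poly}(1/\alpha)}$. The estimate of $W$ is $\widehat V_D$ at the initial state.

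**Playing.** Let $e=D\eta$, and let $\widehat P_j$ be $P_j$ computed with $\widehat V_{j-1}$. With $j\ge1$ moves left, the strategy makes the move attaining $\widehat P_j(u,H_t)$ if
$$\widehat P_j(u,H_t)\ge\widehat V_j(u,H_t)-2e,$$
and otherwise it waits.

If it waits, then $P_j<V_j$, so waiting is optimal. If it moves, the true value of its move is at least $\max\{P_j-2e,\,V_j-4e\}$, which is within $4e$ of the best action. It moves at most $D$ times. Its expected payoff is therefore at least $W-4De=W-\alpha$. ∎
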